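# Ends of groups with solvable word problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that no algorithm computes the number of ends of a group from a finite presentation and a solution to its word problem. This remains true for groups without 2-torsion in which orders of elements can also be computed. It also remains true for presentations which all satisfy one fixed polynomial isoperimetric inequality. For torsion-free groups, where the number of ends is known to be computable, we show that splitting over $\mathbb Z$ is undecidable.

## 0 Introduction

This paper concerns the algorithmic detection of splittings over finite and two-ended subgroups. We say that a group *splits* over a class of subgroups if it acts on a simplicial tree, without inversions and without a global fixed vertex, with all edge stabilisers in that class.

By Stallings's theorem [St], a finitely generated group has at least two ends exactly when it splits over finite subgroups. A finitely presented group can be cut along finite subgroups into finite and one-ended pieces [Du], and the cyclic splittings of a one-ended piece are described by its JSJ decomposition [RS]. One would like to compute these decompositions.

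A presentation alone is not enough for this, since it does not even allow one to recognise the trivial group. There are, however, algorithms for many classes of groups with solvable word problem. Gerasimov [Ge] showed how to compute the number of ends of a hyperbolic group. Free splittings can be detected in graphs of free groups [DiF] and in toral relatively hyperbolic groups [DaG]. JSJ decompositions of hyperbolic groups are computable [Ba].

The most general result of this kind is due to Touikan [T], and makes no geometric assumption. Given a finite presentation of a group without 2-torsion, and a solution to its word problem, his algorithm decides whether the group is a non-trivial free product. It follows that the number of ends of a torsion-free group can be computed from these data.

This leaves the question of whether the same data suffice to compute the number of ends in general. We show that they do not, even under Touikan's hypothesis (Theorem 4.2):

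**Theorem.** *There is no algorithm which, given a finite presentation of a group without 2-torsion, together with solutions to its word problem and its order problem, decides whether the group is one-ended.*

Here a solution to the *order problem* is an algorithm returning the order, finite or infinite, of any given element.

For torsion-free groups, it is the next stage of the decomposition which fails (Theorem 4.3):

**Theorem.** *There is no algorithm which, given a finite presentation of a torsion-free one-ended group and a solution to its word problem, decides whether the group splits over $\mathbb Z$.*

One might hope to do better when the word problem is solved by a small isoperimetric inequality. Recall that the *area* of a word representing the identity is the least number of conjugates of relators and their inverses of which it is a product. We prove (Theorem 5.2):

**Theorem.** *There is a polynomial $p$ such that one-endedness is undecidable among those finite presentations in which every trivial word of length $n$ has area at most $p(n)$.*

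The presentations in this last result have the same generators, and differ in only one relator.

The method is as follows. We take a group $V$ which has no relevant splitting, and adjoin a letter commuting with a finitely generated subgroup $C$. The result is one-ended if and only if $C$ is infinite. The argument for this is the one used by Bowditch in [Bo, Section 9]; see also [Bo, Theorem 2.3]. To solve the word problem, on the other hand, one needs only to decide membership in $C$, and this can be done without knowing whether $C$ is finite.

The constructions needed to arrange this are classical. The use of halting times as orders goes back to McCool's group with solvable word problem and unsolvable order problem [Mc]. Versions of Higman's embedding theorem [Hi] which preserve the word problem, or the torsion, are due to Clapham [Cl] and Chiodo [Ch] respectively. We need to control the word problem, torsion and membership together, and uniformly in a sequence of groups. We derive such a statement from the embedding theorem of Birget, Olshanskii, Rips and Sapir [BORS].

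All our examples are infinite, so we say nothing about the problem of deciding, from the same data, whether a group is finite.

In Section 1, we describe the splittings of the groups to be used. Section 2 recalls the algorithms given by Britton's lemma. In Section 3, we prove the embedding result, and in Section 4 we deduce the first two theorems. Section 5 deals with isoperimetric inequalities.

## 1 Trees and ends

All actions on trees are simplicial and without inversions. We write $[x,y]=xyx^{-1}y^{-1}$. The term "virtually cyclic" includes finite groups.

**Lemma 1.1.** *Let $K$ be any group, and let $V=K\times\mathbb Z^3$. If $V$ acts on a tree with virtually cyclic edge stabilisers, then it fixes a vertex.*

**Proof.** Let $Z$ be the factor $\mathbb Z^3$. Suppose that some element of $Z$ is hyperbolic. Then $Z$ preserves its axis and acts on it by translations. The kernel of this action has rank 2 and fixes an edge, contrary to hypothesis.

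Thus every element of $Z$ is elliptic. Since $Z$ is finitely generated, it fixes a vertex [Se, I.6.5]. This vertex is unique, as $Z$ fixes no edge. Since $Z$ is normal in $V$, the vertex is fixed by $V$. ∎

Suppose now that $K$ is finitely generated, and that $C\le K$ is a finitely generated subgroup. We write
$$G(K,C)=\langle\, K\times\mathbb Z^3,\ t \mid [t,c]=1 \text{ for all } c\in C\,\rangle .$$
This is an HNN extension of $V=K\times \mathbb Z^3$ over $C$. It is enough to impose the relation for generators of $C$. So a finite presentation of $K$, together with words generating $C$, gives a finite presentation of $G(K,C)$.

**Lemma 1.2.** *Suppose that $G=G(K,C)$ acts on a tree with virtually cyclic edge stabilisers and with no global fixed vertex. Then $C$ fixes an edge.*

**Proof.** By Lemma 1.1, $V$ fixes a vertex $v$. Since $V$ and $t$ generate $G$, we have $tv\ne v$. Now $C=tCt^{-1}$ fixes both $v$ and $tv$, and hence the arc between them. ∎

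**Proposition 1.3.** *If $C$ is finite, then $G(K,C)$ has infinitely many ends. If $C$ is infinite, then $G(K,C)$ is one-ended, and it splits over two-ended subgroups if and only if $C$ is two-ended.*

**Proof.** The group contains $\mathbb Z^3$, so it has either one end or infinitely many. It splits over $C$ by construction. Conversely, by Lemma 1.2, if it splits over finite subgroups then $C$ is finite, and if it splits over two-ended subgroups then $C$ is virtually cyclic. The result follows by Stallings's theorem. ∎

Note that, if $C$ is non-trivial, Lemma 1.2 also shows that $G(K,C)$ is not a non-trivial free product.

## 2 Algorithms for HNN extensions

Groups are taken to come with specified generators, and elements are given as words. We say that a subgroup has *decidable membership* if there is an algorithm deciding whether a given element lies in it. In a group with solvable word problem, an element known to lie in a finitely generated subgroup can be written in the generators of that subgroup by exhaustive search. We shall do this without comment.

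Let $A_1,A_2\le B$, and let $\phi\colon A_1\to A_2$ be an isomorphism. Write
$$B*_\phi=\langle\, B,t\mid t^{-1}at=\phi(a)\text{ for all }a\in A_1\,\rangle .$$
A *pinch* is an expression $t^{-1}at$ with $a\in A_1$, or $tat^{-1}$ with $a\in A_2$. An expression $b_0t^{\epsilon_1}b_1\cdots t^{\epsilon_n}b_n$, with $b_i\in B$ and $\epsilon_i=\pm1$, is *reduced* if it contains no pinch. The group $B$ embeds in $B*_\phi$, and by Britton's lemma a reduced expression with $n>0$ does not represent an element of $B$ (see [LS, IV.2]).

**Lemma 2.1.** *Suppose that $B$ is finitely generated with solvable word problem, and that $A_1$ and $A_2$ are finitely generated with decidable membership. Then:*

1. *$B*_\phi$ has solvable word problem, and $B$ has decidable membership in it;*
2. *there is an algorithm which, given $g\in B*_\phi$, either correctly reports that $g$ has infinite order, or finds a conjugate of $g$ in $B$.*

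*These algorithms are obtained effectively from those in the hypotheses and from the values of $\phi$ on generators of $A_1$.*

**Proof.** We can recognise pinches, and we can compute $\phi$ and $\phi^{-1}$. Removing pinches one at a time produces a reduced expression. Part (1) now follows from Britton's lemma.

For (2), we also allow cyclic permutations, and continue until no cyclic permutation contains a pinch. If no letter $t^{\pm1}$ remains, we have a conjugate of $g$ in $B$. Otherwise, we have an expression for a conjugate of $g$ which involves $t$ and all of whose positive powers are reduced. In that case $g$ has infinite order. ∎

## 3 Embedding sequences of groups

Let $(C_r)_{r\ge1}$ be a sequence of groups, with finite generating sets $Y_r$ which are computable from $r$. We say that a problem is solvable *uniformly* if it is solved by one algorithm taking $r$ as an additional input. The aim of this section is to prove:

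**Proposition 3.1.** *Suppose that the word problem is uniformly solvable in the groups $C_r$. Then there are finite presentations, computable from $r$, of groups $K_r\ge C_r$, with $Y_r$ among the generators, such that the following hold uniformly:*

1. *$K_r$ has solvable word problem, and $C_r$ has decidable membership in $K_r$;*
2. *there is an algorithm which, given $g\in K_r$, either correctly reports that $g$ has infinite order, or finds a conjugate of $g$ in $C_r$.*

We shall use the following form of the main theorem of [BORS]. We write $|g|_H$ for word length in $H$.

**Theorem 3.2** [BORS]. *Let $H$ be a finitely generated group with solvable word problem. Then $H$ embeds in a finitely presented group $\Gamma$ with solvable word problem, in such a way that $|g|_H\le\kappa|g|_\Gamma$ for some constant $\kappa$ and all $g\in H$. If the word problem of $H$ is solvable in polynomial time, then $\Gamma$ can be taken to satisfy a polynomial isoperimetric inequality.*

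The first step is to place all the $C_r$ in one group. We use the wreath product construction of [NN]. Its algorithmic properties are studied in [Dar], and we include the argument that we need.

**Lemma 3.3.** *Under the hypothesis of Proposition 3.1, there is a finitely presented group $\Gamma$ with solvable word problem which contains every $C_r$. Words representing the elements of $Y_r$ are computable from $r$, and membership of $C_r$ in $\Gamma$ is uniformly decidable.*

**Proof.** Let $A$ be the restricted direct product of $\mathbb Z$ and all the $C_r$. Choose a computable list $x_1,x_2,\dots$ of its generators in which the generator of $\mathbb Z$ occurs infinitely often. Then $A$ has solvable word problem, and membership of $C_r$ in $A$ is uniformly decidable.

Consider the unrestricted wreath product $A^{\mathbb Z}\rtimes\langle b\rangle$, where $(byb^{-1})(n)=y(n-1)$. We identify $A$ with the functions supported at $0$. Let $y_i(n)=x_i$ for $n\ge0$, and $y_i(n)=1$ for $n<0$. Then $[y_i,b]=x_i$.

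Put $D=\langle b,y_1,y_2,\dots\rangle$. A word of length $\ell$ in these generators represents an element $\psi b^j$, where $\psi$ is constant on $n<-\ell$ and on $n>\ell$. Both $j$ and the values of $\psi$ are computable. Thus $D$ has solvable word problem, and $A$ has decidable membership in $D$.

Next, form $D^{\mathbb Z}\rtimes\langle a\rangle$ with the same conventions. Define $f\in D^{\mathbb Z}$ by $f(1)=b$, by $f(2^i)=y_i$ for $i\ge1$, and by $f(n)=1$ otherwise. Let $f_k=a^{-k}fa^k$, so that $f_k(n)=f(n+k)$. For $i\geq 1$, the equation $2^q-2^p=2^i-1$ in non-negative integers forces $p=0$ and $q=i$. So the supports of $f_{2^i}$ and $f_1$ meet only at $0$, and
$$[f_{2^i},f_1]=[y_i,b]=x_i .$$
Hence $H=\langle a,f\rangle$ contains $A$.

A word of length $\ell$ in $a$ and $f$ represents an element $\psi a^j$, where $\psi$ is a product of terms $f_k^{\pm1}$ with $|k|\le\ell$. Let $e_k$ be the exponent sum of $f_k$ in this product. If $|n|>4\ell$, then the interval $[n-\ell,n+\ell]$ contains at most one power of 2. If it contains $2^i=n+k$, then $\psi(n)=y_i^{e_k}$. If it contains none, then $\psi(n)=1$.

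Now infinitely many $y_i$ have infinite order. So if some $e_k$ is non-zero, then $\psi$ has infinite support, and our element does not lie in $A$. If every $e_k$ is zero, then $\psi$ is supported in $[-4\ell,4\ell]$, and we can examine its values one by one. It follows that $H$ has solvable word problem, and that $A$ has decidable membership in $H$.

Finally, embed $H$ in $\Gamma$ by Theorem 3.2. To decide whether a word of length $n$ represents an element of $H$, compare it with every word of length at most $\kappa n$ in $a$ and $f$. Combining the membership tests for $C_r\le A\le H\le\Gamma$ gives the result. ∎

We have no information about the torsion of $\Gamma$. To obtain it, we use $\Gamma$ only to define a subgroup of a torsion-free group, and then repeat the last step of Higman's proof (the "rope trick", see [LS, IV.7]).

Fix $r$, and write $C=C_r$ and $Y=Y_r$. Every step that follows is effective in $r$.

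Adjoin the elements of $Y$, with their defining words, to a finite presentation of $\Gamma$. Let $F$ be the free group on the resulting generators, and write $g\mapsto\bar g$ for the map $F\to\Gamma$. Let $F_0\le F$ be the free group on $Y$, and let $R$ be the kernel of the map $F_0\to C$. Following [Mi], set
$$M=\{(g,h)\in F\times F\mid \bar g=\bar h\}.$$
This subgroup has decidable membership. It is generated by the pairs $(x,x)$, where $x$ is a generator, and $(\rho,1)$, where $\rho$ is a relator. Let
$$P=\langle\, F\times F,\ s\mid [s,m]=1\text{ for all }m\in M\,\rangle .$$
Then $P$ is finitely presented. By Lemma 2.1, it is torsion-free and has solvable word problem.

Put $E=F_0\times 1$ and $L=\langle E,\,s^{-1}Es\rangle\le P$. Note that $E\cap M=R\times1$.

**Lemma 3.4.** *The natural map from the double $F_0*_RF_0$ to $L$ is an isomorphism, and $L$ has decidable membership in $P$.*

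**Proof.** The map is well defined, since $s$ centralises $R\times1$. It is surjective, and it is injective on the first factor. By the normal form for amalgamated products, any element outside the first factor maps to an element
$$e_0\,s^{-1}e_1s\,e_2\cdots s^{-1}e_{2k-1}s\,e_{2k},\tag{$*$}$$
where $k\ge1$, every $e_i$ lies in $E$, and $e_1,\dots,e_{2k-1}\notin M$. This expression is reduced, so the image is non-trivial. This proves the first assertion, and also shows that $L\cap(F\times F)=E$.

For the second assertion, we need two observations. First, $(g,h)\in EM$ if and only if $\bar g\bar h^{-1}\in C$. By Lemma 3.3 this is decidable, and when it holds we can find a factorisation by search. Second, by Britton's lemma, two reduced expressions for the same element of $P$ have the same sequence of exponents of $s$, and their initial terms lie in the same left coset of $M$.

Now let $w=g_0s^{\epsilon_1}g_1\cdots s^{\epsilon_n}g_n$ be reduced. If $n=0$, we simply test whether $g_0\in E$.

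Suppose that $n>0$. Comparing with $(*)$, we see that $w\notin L$ unless $n\ge2$, $\epsilon_1=-1$, $\epsilon_2=1$ and $g_0\in EM$. If these conditions hold, write $g_0=em$ with $e\in E$ and $m\in M$. We then have a reduced expression
$$e^{-1}w=s^{-1}(mg_1)\,s\,g_2\cdots .$$

Suppose that this element lies in $L$, and write it in the form $(*)$. Then $e_0\in M$, so $e_0$ commutes with $s$. Cancelling the initial $s^{-1}$ and comparing initial terms again, we get $mg_1\in e_0e_1M$.

Thus $w\notin L$ unless $mg_1=e'm'$ for some $e'\in E$ and $m'\in M$. In that case,
$$(s^{-1}e's)^{-1}e^{-1}w=(m'g_2)s^{\epsilon_3}\cdots s^{\epsilon_n}g_n .$$
The right-hand side lies in $L$ if and only if $w$ does, and it has two fewer occurrences of $s^{\pm1}$. We continue inductively. ∎

**Proof of Proposition 3.1.** By Lemma 3.4, there is a homomorphism $\pi\colon L\to C$ which is the quotient map on $E\cong F_0$ and is trivial on $s^{-1}Es$. It is computable, since we know its values on generators. Define
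$$K=\langle\, P\times C,\ u\mid u^{-1}(l,1)u=(l,\pi(l))\text{ for all }l\in L\,\rangle .$$

This is an HNN extension of $P\times C$. Its associated subgroups are $L\times1$ and the graph of $\pi$. Both are finitely generated, and both have decidable membership by Lemma 3.4. So Lemma 2.1 applies, and (1) follows. Since $P$ is torsion-free, an element of $P\times C$ either lies in $C$ or has infinite order, and we can tell which. This gives (2).

It remains to give a finite presentation. For $y\in Y$, write $\hat y=(y,1)\in E$, and keep the symbol $y$ for the generator of $C$. Then $K$ is presented by the relations of $P$, the relations of $C$, the relations making $Y$ commute with the generators of $P$, and the relations
$$u^{-1}\hat y\,u=\hat y\,y,\qquad u^{-1}(s^{-1}\hat y s)\,u=s^{-1}\hat y s\qquad(y\in Y).$$

We claim that the relations of $C$ follow from the others. Let $w$ be a word in $Y$ representing an element of $R$, and let $\hat w$ be the same word in the letters $\hat y$. The other relations imply that $u^{-1}\hat wu=\hat w\,w$, and that $u$ commutes with $s^{-1}\hat ws$. But $\hat w\in M$, so $s^{-1}\hat ws=\hat w$ in $P$. Therefore $w=1$, as claimed.

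Omitting the relations of $C$ leaves a finite presentation of $K_r=K$, computable from $r$. ∎

## 4 Undecidable splittings

Fix a Turing machine whose halting set $S\subseteq\{1,2,\dots\}$ is not recursive. Let $h(r)\ge1$ be its running time on input $r$, with $h(r)=\infty$ if $r\notin S$. Given $r$ and $n$, we can decide whether $h(r)\le n$.

**Lemma 4.1.** *There are finitely generated 3-groups $C_r$, with uniformly solvable word and order problems, such that $C_r$ is finite if and only if $r\in S$.*

**Proof.** Let $B_\infty$ be the Gupta–Sidki group [GuS]. This is an infinite 3-group acting faithfully on the rooted ternary tree. It is generated by two finite-state automorphisms, so its word problem is solvable and its action on each level is computable. Let $B_n$ be the finite group which it induces on level $n$. Put $C_r=B_{h(r)}$, with the same two generators.

Let $w$ be a word. If $w=1$ in $B_\infty$, then $w=1$ in $C_r$. Otherwise, find the least $n$ such that $w\ne1$ in $B_n$. Then $w=1$ in $C_r$ if and only if $h(r)<n$. This solves the word problem uniformly.

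Since every element has finite order, we can find its order by testing successive powers. ∎

**Theorem 4.2.** *There is a computable sequence of finite presentations of groups $G_r$ without 2-torsion, with uniformly solvable word and order problems, such that $G_r$ has infinitely many ends if $r\in S$ and is one-ended if $r\notin S$.*

**Proof.** Apply Proposition 3.1 to the groups of Lemma 4.1, and let $G_r=G(K_r,C_r)$. Proposition 1.3 gives the number of ends.

Membership of $C_r$ in $K_r\times\mathbb Z^3$ is uniformly decidable. So Lemma 2.1 solves the word problem in $G_r$ uniformly.

Given $g\in G_r$, the same lemma either shows that $g$ has infinite order, or gives a conjugate $(k,z)\in K_r\times\mathbb Z^3$. If $z\ne0$, the order is again infinite. If $z=0$, then Proposition 3.1(2) either shows that the order is infinite, or gives a conjugate in $C_r$, whose order we can compute. This solves the order problem uniformly, and shows that every finite order is a power of 3. ∎

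From $r$ we can compute a presentation of $G_r$ and programs solving its word and order problems. An algorithm deciding one-endedness from these data would therefore decide membership of $S$. This proves the first theorem of the introduction.

The second theorem follows in the same way from:

**Theorem 4.3.** *There is a computable sequence of finite presentations of torsion-free one-ended groups $G_r$, with uniformly solvable word problem, such that $G_r$ splits over $\mathbb Z$ if and only if $r\in S$.*

**Proof.** Let $C_r$ be the abelian group generated by $x$ and $y$, with the single relation $y=x^{h(r)}$ if $r\in S$, and with no relation otherwise. Thus $C_r\cong\mathbb Z$ in the first case, and $C_r\cong\mathbb Z^2$ in the second.

We have $x^py^q=1$ if and only if either $p=q=0$, or $q\ne0$ and $h(r)=-p/q$. So the word problem is uniformly solvable.

Apply Proposition 3.1, and let $G_r=G(K_r,C_r)$. As in the previous proof, the word problem in $G_r$ is uniformly solvable, and every element of finite order is conjugate into $C_r$. Hence $G_r$ is torsion-free. The remaining assertions follow from Proposition 1.3. ∎

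## 5 A uniform isoperimetric inequality

We keep $S$ and $h$ as in Section 4. In place of Lemma 3.3, we now use a central quotient of a soluble group of P. Hall [Ha], for which explicit estimates are available.

Let $A=\bigoplus_{r\ge1}\langle z_r\rangle$, written additively, where $z_r$ has order $h(r)+1$. This order is infinite if $r\notin S$. Let $\Lambda$ be free abelian with basis $(e_i)_{i\in\mathbb Z}$. Define a bilinear map $\beta\colon\Lambda\times\Lambda\to A$ by
$$\beta(e_i,e_j)=\begin{cases}z_{j-i}&\text{if }j>i,\\0&\text{otherwise.}\end{cases}$$
Let $N$ be the group with underlying set $\Lambda\times A$ and multiplication
$$(v,\alpha)(v',\alpha')=(v+v',\ \alpha+\alpha'+\beta(v,v')).$$
We identify $A$ with the central subgroup $\{0\}\times A$.

The shift $e_i\mapsto e_{i+1}$ preserves $\beta$, and so defines an automorphism of $N$. Let $H=N\rtimes\langle b\rangle$, where $b$ acts by this automorphism, and put $a=(e_0,0)$. Then $b^iab^{-i}=(e_i,0)$, and the word
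$$c_r=[a,\,b^rab^{-r}],$$
of length $4r+4$, represents $z_r$. In particular, $a$ and $b$ generate $H$.

**Lemma 5.1.** *The word problem in $H$ is solvable in polynomial time. If a word of length at most $n$ represents a non-trivial element of $\langle z_r\rangle$, then $r\le n$, and the element equals $c_r^k$ for some $k$ with $|k|\le n^2$.*

**Proof.** Take a word of length at most $n$, and collect the powers of $b$ on the right. We obtain a product of at most $n$ elements $(\pm e_i,0)$, whose indices differ by at most $n$, followed by some $b^j$. Multiplying out gives
$$\Bigl(v,\ \sum_{q=1}^n k_qz_q\Bigr)b^j,\qquad\text{where}\quad \sum_q|k_q|\le n^2 .$$
Here $v$, $j$ and the integers $k_q$ are computable in polynomial time. If the element lies in $\langle z_r\rangle$, then it equals its component in that summand. This gives the second assertion.

The element is trivial if and only if $v=0$, $j=0$ and $k_qz_q=0$ for each $q\le n$. If $k_q\ne0$, the last condition says that $h(q)$ is finite and that $h(q)+1$ divides $k_q$. We can test this by running the machine on input $q$ for $|k_q|\le n^2$ steps. ∎

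**Theorem 5.2.** *There is a polynomial $p$, and a computable sequence of finite presentations $\mathcal P_r$ differing in only one relator, such that:*

1. *for every $r$, each trivial word of length $n$ has area at most $p(n)$ in $\mathcal P_r$;*
2. *the group presented by $\mathcal P_r$ has infinitely many ends if $r\in S$, and is one-ended if $r\notin S$.*

**Proof.** By Lemma 5.1 and Theorem 3.2, we can embed $H$ in a finitely presented group $\Gamma$ which satisfies a polynomial isoperimetric inequality, with $|g|_H\le\kappa|g|_\Gamma$ for all $g\in H$. We may suppose that $a$ and $b$ are among the generators of $\Gamma$, and that $\kappa$ is a positive integer.

Give $V=\Gamma\times\mathbb Z^3$ the usual product presentation. There is an increasing polynomial $\delta$ such that every trivial word of length at most $n$ has area at most $\delta(n)$ in this presentation.

Let $\mathcal P_r$ be obtained by adding a generator $t$ and the relator $[t,c_r]$. This presents $G(\Gamma,\langle z_r\rangle)$, so (2) follows from Proposition 1.3.

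To prove (1), let $w$ be a trivial word of length at most $n$. If $w$ involves $t$, then by Britton's lemma it contains a subword $t^{-\epsilon}w_0t^{\epsilon}$, where $w_0$ does not involve $t$ and represents an element of $\langle z_r\rangle$. We bound the area needed to replace this subword by $w_0$.

Deleting the letters of $\mathbb Z^3$ from $w_0$, we see that the element it represents has length at most $n$ in $\Gamma$, and hence at most $\kappa n$ in $H$. By Lemma 5.1, it equals $c_r^k$, where either $k=0$, or $|k|\le\kappa^2n^2$ and $r\le\kappa n$. In both cases the word $c_r^k$ has length at most $8\kappa^3n^3$.

Now convert $w_0$ to $c_r^k$ using the relators of $V$. Move $t^{\epsilon}$ across $c_r^k$ using $|k|$ copies of the last relator, and cancel it against $t^{-\epsilon}$. Then convert $c_r^k$ back to $w_0$. The area used is at most
$$2\delta(n+8\kappa^3n^3)+\kappa^2n^2 .$$

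Each such replacement shortens the word. After at most $n$ of them, we reach a trivial word of length at most $n$ in the generators of $V$. So we may take
$$p(n)=n\bigl(2\delta(n+8\kappa^3n^3)+\kappa^2n^2\bigr)+\delta(n),$$
which does not depend on $r$. ∎

This proves the third theorem of the introduction. It also shows that Stallings's theorem has no effective form for these presentations:

**Corollary 5.3.** *Let $p$ be as in Theorem 5.2. There is no recursive function $f$ with the following property: whenever a presentation of total length $\ell$ satisfies the isoperimetric inequality $p$ and defines a group with more than one end, that group splits over a subgroup of order at most $f(\ell)$.*

**Proof.** Let $\ell_r$ be the length of $\mathcal P_r$, and suppose that $r\in S$. By Lemma 1.2, in any splitting of the group over finite subgroups, some edge group contains $\langle z_r\rangle$. Such a function would therefore satisfy $h(r)+1\le f(\ell_r)$ for all $r\in S$. We could then decide membership of $S$ by running the machine for $f(\ell_r)$ steps. ∎
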